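\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Kar}{\mathsf{Kar}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\alphai}{\alpha_{\mathsf{I}}}
\newcommand{\alphac}{\alpha_{\circ}}
\newcommand{\lra}{\longrightarrow}

\title[Karoubi envelopes of one-dimensional theories]{Karoubi envelopes of one-dimensional theories with defects: a short proof}
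\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Im and Khovanov showed that a rational one-dimensional topological theory with defects and inner endpoints has the same Karoubi envelope as the negligible quotient of a Frobenius--Brauer category. This note proves their theorem, over any field, by means of one explicit functor. The functor runs in the opposite direction to theirs and sends a point to the direct sum of the Brauer generator and a vector space. The structure of the two-point algebra, on which the original proof is built, comes out as a consequence, together with a decomposition of every state space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A multiplicative invariant of closed manifolds determines a linear monoidal category, in which a combination of cobordisms is set to zero when the invariant vanishes on all of its closures. This is the universal construction~\cite{BHMV}. For one-manifolds with labelled defects and inner endpoints, the invariant is a pair $\alpha=(\alphai,\alphac)$ of noncommutative power series, one for intervals and one for circles. The corresponding category $\mcC_{\alpha}$ was introduced by Khovanov~\cite{Kh}. For rational $\alpha$, Im and Khovanov~\cite{IK} found a symmetric Frobenius algebra $\mcK$ and an equivalence of Karoubi envelopes
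\begin{equation}\label{eq_main}
   \Kar(\mcC_{\alpha}) \ \cong \ \Kar(\mcC_{\mcK}),
\end{equation}
where $\mcC_{\mcK}$ is the negligible quotient of the Frobenius--Brauer category of $\mcK$.

Their proof, the only one we know of, works inside $\mcC_{\alpha}$. It splits a matrix algebra off $\End(+)$ and shows that the complement $\mcK$ is Frobenius. It then uses dual bases to cut the objects $+$ and $-$ by orthogonal idempotents, identifies all but two of the summands with the unit object, and appeals to orthogonality relations between the summands to obtain a full functor out of the Frobenius--Brauer category.

\vspace{0.1in}

In this note we reach \eqref{eq_main} without that preparation. Let $V$ be the state space of a point. We define a Frobenius algebra directly from the series $\alphac-\tr_V$, take the generating object $X$ of its Frobenius--Brauer category, and send
\[
   + \ \longmapsto \ X\oplus V .
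\]
This assignment evaluates intervals and circles correctly by construction. The main thing to check is that it is full, and that takes one subtraction. No bases, idempotents or relations in $\mcC_{\alpha}$ have to be found in advance. The argument embeds $\mcC_{\alpha}$ already into the additive closure of $\mcC_{\mcK}$, and it uses rationality of $\alphac$ only to see that $\mcK$ is finite-dimensional. Section~\ref{subsec_setup} contains the definitions, Sections~\ref{subsec_functor} and~\ref{subsec_equiv} the proof, and Section~\ref{sec_states} some consequences. No result of~\cite{IK} is assumed.

\vspace{0.1in}

Several ingredients come from earlier work. The difference $\alphac-\tr_V$ appears in~\cite[Section 2.4]{IK} as a formula for the trace of $\mcK$, and is used there to compute $\mcK$ for a one-letter alphabet; we turn that formula into a definition. Sending a generator to a direct sum in order to add evaluations is a known device, see Khovanov--Ostrik--Kononov~\cite[Section 2.4]{KOK}, Meir~\cite{Me}, and the restriction functors of Flake--Laugwitz--Posur~\cite{FLP}, whose setting includes partial Brauer diagrams. Such functors are not full in general, and ours is full because $V$ is minimal. The step from fullness to negligible quotients is standard, compare~\cite[Lemma 2.6]{BEEO}. For unoriented strands without defects, a forerunner of \eqref{eq_main} is the Morita equivalence of Martin and Mazorchuk~\cite[Theorem 1]{MM}, which relates partial Brauer algebras to Brauer algebras with the loop value lowered by one.

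\section{A direct sum model of a one-dimensional theory}

Let $\kk$ be any field. By a \emph{tensor category} we mean a $\kk$-linear rigid symmetric monoidal category with $\End(\one)=\kk$, not necessarily additive. \emph{Tensor functors} are $\kk$-linear and symmetric monoidal, so they preserve traces. A morphism $f$ is \emph{negligible} if $\tr(gf)=0$ for all $g$ going in the opposite direction. Negligible morphisms form a tensor ideal, and the quotient by this ideal has no nonzero negligible morphisms. We write $\mcC^{\oplus}$ for the additive closure of $\mcC$ and $\Kar(\mcC)$ for the idempotent completion of $\mcC^{\oplus}$.

\subsection{Cobordisms with defects and Frobenius--Brauer categories}
\label{subsec_setup}

Let $\Sigma$ be a finite alphabet and $R=\kk\Sigma^{\ast}$ the free algebra on it. Objects of the category $\Cob_{\Sigma}$ are finite sequences $\varepsilon$ of signs. Morphisms are oriented one-dimensional cobordisms, up to diffeomorphism rel boundary, which carry dots labelled by letters and may have inner endpoints. A word $\omega$ written on an upward strand is an endomorphism of $+$, also denoted $\omega$, and composition is multiplication of words. Denote the undecorated half-intervals by
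\[
  \iota:\one\lra +, \qquad \pi: +\lra \one .
\]
A component without outer endpoints is called \emph{floating}. It is either an interval $\pi\omega\iota$ or a circle $\tr(\omega)$.

Functors out of $\Cob_{\Sigma}$ come from the usual calculus of string diagrams~\cite{KL}, \cite[Section 4.8]{Se}, in the following form. Suppose given an object $Y$ of a rigid symmetric monoidal category, an endomorphism of $Y$ for each letter, and morphisms $\one\to Y$ and $Y\to\one$. Then there is a symmetric monoidal functor from $\Cob_{\Sigma}$ taking $+$ and $-$ to $Y$ and $Y^{\ast}$, cups and caps to the duality morphisms, and the dots, $\iota$ and $\pi$ to the given morphisms. For any object $Y$ we write $Y^{\varepsilon}$ for the tensor product of copies of $Y$ and $Y^{\ast}$ prescribed by $\varepsilon$.

\vspace{0.1in}

An \emph{evaluation} $\alpha$ is a pair of linear maps $\alphai,\alphac:R\to\kk$ with $\alphac(xy)=\alphac(yx)$. Linearize $\Cob_{\Sigma}$ and replace each floating interval or circle carrying $\omega$ by the scalar $\alphai(\omega)$ or $\alphac(\omega)$, respectively. The result is a tensor category $\mcD_{\alpha}$. The closures of a morphism $f$ are the traces $\tr(gf)$, so the category $\mcC_{\alpha}$ of the universal construction is the negligible quotient of $\mcD_{\alpha}$. Its \emph{state spaces} are $A(\varepsilon)=\Hom_{\mcC_{\alpha}}(\one,\varepsilon)$, and $\alpha$ is \emph{rational} if they are all finite-dimensional.

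Bending a strand identifies $A(+-)$ with the algebra $\End_{\mcC_{\alpha}}(+)$, which acts on $A(+)$ by composition. The algebra of Im and Khovanov is the kernel of this action,
\begin{equation}\label{eq_IK}
   \mcK \ := \ \ker\bigl(\End_{\mcC_{\alpha}}(+)\lra \End_{\kk}(A(+))\bigr),
\end{equation}
equipped with the restriction of $\tr$. At this stage it is only an ideal.

\vspace{0.1in}

Let $B$ be a unital algebra, possibly zero, with a linear form $\tau$ such that the pairing $\tau(xy)$ is symmetric and nondegenerate. When $\dim B<\infty$ this is a \emph{symmetric Frobenius algebra}. The \emph{Frobenius--Brauer category} $\mcC'_B$, see~\cite{MS,IK}, is the following tensor category. Its objects are sign sequences. Its hom spaces are spanned by matchings of all the boundary points by oriented arcs, each arc carrying a label from $B$ on which the diagram depends linearly. Composition multiplies labels along strands and replaces a circle labelled $b$ by $\tau(b)$.

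Let $\mcC_B$ be the negligible quotient of $\mcC'_B$, and denote its object $+$ by $X$. Then
\begin{equation}\label{eq_X}
  \End(X)=B, \qquad \tr|_{\End(X)}=\tau, \qquad \Hom(\one,X)=\Hom(X,\one)=0,
\end{equation}
because $\tau$ is nondegenerate and a single point admits no matching.

The additive closure $\mcC_B^{\oplus}$ has no nonzero negligible morphisms either: a nonzero entry of a matrix is detected by a matrix with a single entry, in the transposed position. Direct sums of copies of $\one$ form a copy of the tensor category of finite-dimensional vector spaces, and in this way we regard such spaces as objects of $\mcC_B^{\oplus}$.

\subsection{A functor from a pair of series}
\label{subsec_functor}

Given $\alpha$, form the left $R$-module
\[
   V \ := \ R/\{x\in R \mid \alphai(Rx)=0\}.
\]
As a vector space it is $A(+)$, since $x\iota$ is negligible exactly when $\pi y x\iota=\alphai(yx)$ vanishes for all $y\in R$. From now on we assume that $\dim V<\infty$, which holds for every rational $\alpha$. Let $x_V$ be the operator by which $x\in R$ acts on $V$, let $v\in V$ be the class of $1$, and let $\lambda\in V^{\ast}$ be induced by $\alphai$. Then
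\begin{equation}\label{eq_minimal}
   V=\{x_V v \mid x\in R\}, \qquad V^{\ast}=\{\lambda x_V \mid x\in R\}.
\end{equation}
The first equality is clear. The second holds because, by the definition of $V$, no nonzero vector is annihilated by all the forms $\lambda x_V$.

Now apply the same quotient construction to a second series:
\[
   \tau(x) \ := \ \alphac(x)-\tr(x_V), \qquad K \ := \ R/\{x\in R \mid \tau(Rx)=0\}.
\]
Since $\tau(xy)=\tau(yx)$, we have divided by a two-sided ideal. So $K$ is an algebra, and the symmetric pairing induced on it by $\tau$ is nondegenerate by definition. Write $x_K$ for the class of $x$ in $K$. In the language of noncommutative series~\cite{BR}, $V$ is the minimal representation of $\alphai$ and $K$ is the syntactic algebra of $\tau$.

In the category $\mcC_K^{\oplus}$ take the object $Y:=X\oplus V$ and assign
\begin{equation}\label{eq_G}
   +\longmapsto Y, \qquad
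   a\longmapsto \begin{pmatrix} a_K&0\\ 0&a_V\end{pmatrix} \ \ (a\in\Sigma), \qquad
   \iota\longmapsto \begin{pmatrix} 0\\ v\end{pmatrix}, \qquad
   \pi\longmapsto \begin{pmatrix} 0&\lambda\end{pmatrix}.
\end{equation}

\begin{prop}\label{prop_full}
The assignment \eqref{eq_G} defines a full tensor functor $G:\mcD_{\alpha}\lra\mcC_K^{\oplus}$.
\end{prop}

\begin{proof}
The assignment gives a functor on $\Cob_{\Sigma}$. Its values on the interval and on the circle carrying $\omega$ are
\[
   \lambda\omega_V v=\alphai(\omega), \qquad \tau(\omega)+\tr(\omega_V)=\alphac(\omega),
\]
so it induces a tensor functor $G$ on $\mcD_{\alpha}$.

Since $G$ commutes with bending strands, it remains to show that every morphism $\one\to Y^{\varepsilon}$ lies in its image. The image is closed under linear combinations, tensor products and permutations of factors. By \eqref{eq_minimal}, half-intervals supply all vectors of $V\subset Y$ and of $V^{\ast}\subset Y^{\ast}$, so the image contains $V\otimes V^{\ast}$. For $x\in R$ we have
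\[
   G(\text{cup labelled } x) \ = \ (\text{cup labelled } x_K) \ + \ x_V ,
\]
where $x_V$ is viewed in $V\otimes V^{\ast}$. Subtracting $x_V$, we find every $K$-labelled cup $\one\to X\otimes X^{\ast}$ in the image.

Nothing else is needed. Multiplying out $Y^{\varepsilon}=(X\oplus V)^{\varepsilon}$ gives
\begin{equation}\label{eq_expand}
   \Hom(\one,Y^{\varepsilon}) \ \cong \ \bigoplus_{S}\ \Hom_{\mcC_K}(\one,X^{\varepsilon|S})\otimes V^{\varepsilon|S^c},
\end{equation}
where $S$ runs over the sets of positions in $\varepsilon$, and $\varepsilon|S$, $\varepsilon|S^c$ are the subsequences on $S$ and on its complement. The first factor is spanned by $K$-labelled matchings. Hence the whole space is spanned by permuted tensor products of $K$-labelled cups and vectors of $V$ and $V^{\ast}$.
\end{proof}

\subsection{The equivalence of Karoubi envelopes}
\label{subsec_equiv}

\begin{theorem}\label{thm_main}
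Let $\alpha$ be an evaluation with $\dim A(+)<\infty$.
\begin{enumerate}
\item The functor $G$ induces a fully faithful tensor functor $\mcC_{\alpha}\lra\mcC_K^{\oplus}$ and a tensor equivalence $\Kar(G):\Kar(\mcC_{\alpha})\lra\Kar(\mcC_K)$.
\item It induces isomorphisms $A(+-)\cong K\times\End_{\kk}(V)$ and $(\mcK,\tr)\cong(K,\tau)$.
\end{enumerate}
In particular, if $\alpha$ is rational, then $\mcK$ is a symmetric Frobenius algebra and $\Kar(\mcC_{\alpha})\cong\Kar(\mcC_{\mcK})$ as $\kk$-linear symmetric monoidal categories.
\end{theorem}

\begin{proof}
(1) We have $\tr(gf)=\tr(G(g)G(f))$. As $G$ is full, $f$ is negligible if and only if $G(f)$ is, that is, if and only if $G(f)=0$. So $G$ descends to a fully faithful functor on $\mcC_{\alpha}$, and its extension $\Kar(G)$ is fully faithful too. Each $X^{\varepsilon}$ is a summand of $G(\varepsilon)=Y^{\varepsilon}$. Hence every object of $\Kar(\mcC_K)$ is a summand of a finite sum of objects $G(\varepsilon)$. The corresponding idempotent lifts to $\mcC_{\alpha}^{\oplus}$ by full faithfulness, so $\Kar(G)$ is essentially surjective.

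(2) By (1) and \eqref{eq_X}, $G$ identifies the action of $\End_{\mcC_{\alpha}}(+)$ on $A(+)$ with the action of
\[
   \End(Y)=K\times\End_{\kk}(V) \qquad\text{on}\qquad \Hom(\one,Y)=V
\]
through the second factor. The kernel of this action is $K$, and the trace on it is $\tau$. For rational $\alpha$ the space $A(+-)$ is finite-dimensional, hence so is $K$.
\end{proof}

The equivalence of~\cite[Propositions 2.15--2.17]{IK} is given by a particular functor, which we also recover. Let $e\in\End_{\mcC_{\alpha}}(+)$ be the unit of $\mcK$, which exists by part (2), and let $e^{\ast}$ be its dual. Reading a $\mcK$-labelled matching as a morphism between tensor products of the objects $(+,e)$ and $(-,e^{\ast})$ defines a tensor functor $\mcF_0:\mcC'_{\mcK}\lra\Kar(\mcC_{\alpha})$.

\begin{corollary}
The functor $\mcF_0$ descends to a fully faithful functor $\mcF$ on $\mcC_{\mcK}$, and $\Kar(\mcF)$ is a quasi-inverse of $\Kar(G)$.
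\end{corollary}

\begin{proof}
Identify $\mcK$ with $K$. Since $G(e)$ is the projection of $Y$ onto $X$, the equivalence $\Kar(G)$ takes $(+,e)$ to $X$, its dual to $X^{\ast}$, and each $\mcK$-labelled matching to the same matching. So $\Kar(G)\circ\mcF_0$ is isomorphic to the quotient functor $\mcC'_{\mcK}\to\mcC_{\mcK}\subset\Kar(\mcC_{\mcK})$, and both claims follow.
\end{proof}

\begin{remark}
Under $\Kar(G)$, the orthogonality relations displayed in~\cite[Section 2.4]{IK} say that there are no nonzero morphisms between $(X\oplus X^{\ast})^{\otimes n}$ and $(V\oplus V^{\ast})^{\otimes m}$ for $n>0$ and $m\ge 0$. This is true for odd $n$. For $n=2$ and $m=0$ it fails unless $K=0$, because of the labelled cups. The case $n=1$ suffices for the argument there, so the theorem is not affected.
\end{remark}

\section{State spaces and examples}
\label{sec_states}

Since $G$ is fully faithful on $\mcC_{\alpha}$, the right hand side of \eqref{eq_expand} is a decomposition of the state space $A(\varepsilon)$. A set $S$ contributes to it only if $\varepsilon|S$ has equally many pluses and minuses. This gives the following count.

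\begin{corollary}\label{cor_dim}
Let $\alpha$ be rational and $k=\dim A(+)$. If $\varepsilon$ has $p$ pluses and $q$ minuses, then
\[
   \dim A(\varepsilon) \ = \ \sum_{r=0}^{\min(p,q)}\binom{p}{r}\binom{q}{r}\,k^{\,p+q-2r}\,\dim\End_{\mcC_K}(X^{\otimes r}),
\]
with the convention $0^0=1$. In particular, $\dim A(+-)=k^2+\dim K$.
\end{corollary}

Thus the map $A(+)\otimes A(-)\to A(+-)$ can be an isomorphism only when $K=0$. In that case $X=0$ and $A(\varepsilon)\cong V^{\varepsilon}$ for every $\varepsilon$. So the theory is a TQFT exactly when $\alphac(x)=\tr(x_V)$ for all $x$, in agreement with~\cite[Remark 2.2]{IK}.

\begin{example}
Let $\Sigma$ be empty, and give the interval the value $1$ and the circle the value $t\neq 1$. Then $V=K=\kk$ and $\tau(1)=t-1$. The category $\mcC'_K$ is the oriented Brauer category with loop value $t-1$, and $G(+)=X\oplus\one$. This is the oriented counterpart of the parameter shift in~\cite{MM}.
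\end{example}

\begin{example}
Let $\Sigma=\{a\}$, put $\alphai(1)=\mu$, $\alphai(a)=1$ and $\alphac(1)=t$, and let all other words evaluate to zero. Then $V=\kk[a]/(a^2)$, so $\tau(1)=t-2$ and $\tau(a^n)=0$ for $n>0$. For $t\neq 2$ we get $K=\kk$ and $\dim A(+-)=5$, the value obtained from a Gram matrix in~\cite[Example 2.6]{IK}. For $t=2$ we get $K=0$ and a TQFT.
\end{example}

\begin{thebibliography}{BHMV95}

\bibitem[BR11]{BR} J.~Berstel and C.~Reutenauer, \emph{Noncommutative rational series with applications}, Encyclopedia Math. Appl., vol.~137, Cambridge University Press, 2011.

\bibitem[BHMV95]{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

\bibitem[BEEO20]{BEEO} J.~Brundan, I.~Entova-Aizenbud, P.~Etingof, and V.~Ostrik, \emph{Semisimplification of the category of tilting modules for $GL_n$}, Adv. Math. \textbf{375} (2020), arXiv:2002.01900.

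\bibitem[FLP26]{FLP} J.~Flake, R.~Laugwitz, and S.~Posur, \emph{Restriction functors and abelian envelopes for cobordism categories}, arXiv:2612.30294.

\bibitem[IK24]{IK} M.~S. Im and M.~Khovanov, \emph{One-dimensional topological theories with defects: the linear case}, Contemp. Math. \textbf{791} (2024), 105--146, arXiv:2210.00371. References are to the arXiv version dated April 4, 2023.

\bibitem[KL80]{KL} G.~M. Kelly and M.~L. Laplaza, \emph{Coherence for compact closed categories}, J. Pure Appl. Algebra \textbf{19} (1980), 193--213.

\bibitem[Kho20]{Kh} M.~Khovanov, \emph{Decorated one-dimensional cobordisms and tensor envelopes of noncommutative recognizable power series}, arXiv:2010.05730.

\bibitem[KOK22]{KOK} M.~Khovanov, V.~Ostrik, and Y.~Kononov, \emph{Two-dimensional topological theories, rational functions and their tensor envelopes}, Selecta Math. (N.S.) \textbf{28} (2022).

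\bibitem[MM14]{MM} P.~Martin and V.~Mazorchuk, \emph{On the representation theory of partial Brauer algebras}, Q. J. Math. \textbf{65} (2014), 225--247, arXiv:1205.0464.

\bibitem[MS21]{MS} A.~McSween and A.~Savage, \emph{Affine oriented Frobenius Brauer categories}, arXiv:2101.04582.

\bibitem[Mei21]{Me} E.~Meir, \emph{Interpolations of monoidal categories and algebraic structures by invariant theory}, arXiv:2105.04622.

\bibitem[Sel11]{Se} P.~Selinger, \emph{A survey of graphical languages for monoidal categories}, New structures for physics, Lecture Notes in Phys., vol.~813, Springer, 2011, pp.~289--355, arXiv:0908.3347.

\end{thebibliography}

\end{document}
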